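\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[Valuation rings as images of valuation domains]{Valuation rings of finite Krull dimension are homomorphic images of valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplansky asked whether every valuation ring with zero-divisors is a homomorphic image of a valuation domain. Counterexamples with $\aleph_1$ elements and $\aleph_1$ prime ideals are known. We prove that the answer is positive for countable valuation rings, for those with countably many prime ideals, and for all maximal ones.
\end{abstract}
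\maketitle

A non-zero commutative ring is a \textit{valuation ring} if its ideals form a chain; zero-divisors are allowed. It is \textit{maximal} if each chain of cosets of ideals has a non-empty intersection. The obvious examples of valuation rings are the factor rings of valuation domains, and Kaplansky asked whether there are others (see \cite{FuSh}):

\medskip
``Is every valuation ring a homomorphic image of a valuation domain?''
\medskip

The answer is positive for noetherian rings, by Hungerford \cite{Hun}, and for monoid rings, by Ohm and Vicknair \cite{OhVi}. See also Kelly \cite[\S 5]{Kel}, who uses perfections in prime characteristic. In general it is negative. Fuchs noticed that the trivial extension of a valuation domain by a non-standard divisible uniserial module is a counterexample \cite{FuSa}, and such modules exist by work of Shelah and of Fuchs and Shelah \cite{FuSh}. Osofsky's explicit construction \cite{Oso} gives the following (see also \cite[Theorem 11 and the remarks after it]{EkSh}).

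\begin{theorem}\label{T:known}
There is a valuation ring with $\aleph_1$ elements and $\aleph_1$ prime ideals which is not a homomorphic image of a valuation domain.
\end{theorem}

These counterexamples need uncountably many prime ideals, and they are not maximal. As far as we know, the question has remained open for valuation rings of finite Krull dimension, even of dimension zero, for countable valuation rings, and for maximal valuation rings. Theorem~\ref{T:main} below gives a positive answer in all these cases, in every characteristic. By theorem~\ref{T:known} its countability bounds are the best possible.

The method comes from Couchot's proof of V\'amos' conjecture on local rings of bounded module type \cite{Cou}. He passes to a coherent factor ring $R/Ra$. There, by lifting along a countable chain, he shows that the quotient of an injective module by a pure submodule is injective. We use this to kill the obstruction to enlarging $R$ by a square-zero ideal. For a ring $S$ with cotangent complex $\mathbb{L}_{S/\Z}$ and an $S$-module $M$, let
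\[D_n(S)=H_n(\mathbb{L}_{S/\Z}),\qquad D^n(S,M)=\Ext^n_S(\mathbb{L}_{S/\Z},M)\]
be the Andr\'e--Quillen modules \cite{And}. Most of the work goes into the next statement.

\begin{proposition}\label{P:main}
Let $R$ be a valuation ring, $a$ a non-zero non-unit of $R$, $S=R/Ra$ and $J=(0:a)$. If $R$ is maximal, or if each ideal of $S$ is countably generated, then $D^2(S,J)=0$.
\end{proposition}

The maximal ideal of $R$ is always called $P$, and $A^\times$ is the group of units of a ring or monoid $A$. For a module $M$ we put $M[s]=\{x\in M\mid sx=0\}$. As in \cite{Cou}, $\nu(M)$ is the supremum of the minimal numbers of generators of the finitely generated submodules of $M$. If all these submodules are finitely presented, we call $M$ \textit{locally coherent}. A module $M$ is \textit{fp-injective} if $\Ext^1(-,M)$ vanishes on finitely presented modules. Over a valuation ring, a finitely presented module is a direct sum of cyclic modules with principal annihilators \cite[Theorem 1]{War}.

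In the next three lemmas $R$ is a valuation ring, $0\ne a\in P$, $S=R/Ra$ and $J=(0:a)$. The first one collects standard facts; compare \cite[Theorem 11]{Cou1}.

\begin{lemma}\label{L:IF}
The following hold.
\begin{enumerate}
\item If $b,c\in R$ and $bc\ne0$, then $(0:b)\subseteq Rc$ and $(Rbc:b)=Rc$.
\item For $s\in S$ the ideal $(0:s)$ is principal and $(0:(0:s))=Ss$. In particular $S$ is coherent.
\item The $S$-module $J$ is fp-injective. It is injective if $R$ is maximal.
\end{enumerate}
\end{lemma}
\emph{Proof.} Since $c\notin(0:b)$ we have $(0:b)\subseteq Rc$. If $xb=ybc$ then $x-yc\in(0:b)$, so $x\in Rc$. This gives (1). A non-zero element of $S$ is the class of some $b$ with $a=bc$. By (1) the ideals $Sb$ and $Sc$ are the annihilators of each other, whence (2).

With the same $b$ and $c$, let $x\in J$ satisfy $cx=0$. By (1), $x=by$ for some $y\in R$, and $ay=cx=0$. So $x\in bJ$. Hence $\Ext^1_S(S/Sb,J)=0$, and $J$ is fp-injective. Now let $I$ be an ideal of $S$ and $f:I\to J$ a homomorphism. The sets $\{x\in J\mid sx=f(s)\}$, for $s\in I$, form a chain of cosets of ideals of $R$. If $R$ is maximal they have a common element, and Baer's criterion applies. \qed

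\bigskip
The next lemma is the lifting argument of \cite[Lemma 3]{Cou}, with ideals replaced by more general modules. It can also be seen as a case of Auslander's lemma on filtered modules.

\begin{lemma}\label{L:lift}
If $M$ is a countably generated locally coherent $S$-module, then $\Ext^1_S(M,J)=0$. If each ideal of $S$ is countably generated, then $\Ext^2_S(-,J)=0$.
\end{lemma}
\emph{Proof.} Let $Y$ be an injective module containing $J$. We must lift a given $f:M\to Y/J$ to $Y$. Write $M$ as the union of finitely presented submodules $M_0\subseteq M_1\subseteq\cdots$. Since $J$ is fp-injective, $f$ can be lifted on each $M_n$. Let $g_n$ be a lifting on $M_n$ and $g$ a lifting on $M_{n+1}$. Then $g_n-g$ maps $M_n$ into $J$. It extends to $h:M_{n+1}\to J$, because $M_{n+1}/M_n$ is finitely presented. So $g_{n+1}=g+h$ is a lifting which extends $g_n$, and by induction we get a lifting on $M$.

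Under the second hypothesis this applies to each ideal $I$ of the coherent ring $S$. Thus $\Ext^1_S(S/I,Y/J)\simeq\Ext^1_S(I,J)=0$, and $Y/J$ is injective. \qed

\begin{lemma}\label{L:count}
Assume that each ideal of $S$ is countably generated. Then each locally coherent $S$-module $M$ with $\nu(M)<\infty$ is countably generated.
\end{lemma}
\emph{Proof.} The hypothesis implies that submodules of countably generated $S$-modules are countably generated. Let $\Sigma$ be the set of $s\in S$ for which $M[s]$ is countably generated. It contains $1$ and the divisors of its elements. It is closed under products, since $M[st]/M[t]$ embeds in $M[s]$. Suppose that $0\notin\Sigma$. Then $\q=S\setminus\Sigma$ is a prime ideal.

The ideal $\bigcup_{s\in\Sigma}(0:s)$ equals $\bigcup_{n\in\N}(0:s_n)$ for some $s_n\in\Sigma$. By lemma~\ref{L:IF}(2), each $s\in\Sigma$ divides some $s_n$. So the $S$-module $S_\q$ and the kernel $\bigcup_nM[s_n]$ of $M\to M_\q$ are countably generated. We shall find $c\in\q$ such that $M_\q[c]$ lies in a finitely generated $S_\q$-module. Then $M[c]$ is countably generated, which is a contradiction.

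The $S_\q$-module $M_\q$ is locally coherent and $m=\nu(M_\q)$ is finite. So it has a submodule $N=S_\q x_1\oplus\dots\oplus S_\q x_m$, where the $x_i$ are non-zero and have principal annihilators. If one of these annihilators is $\q S_\q$, let $c\in\q$ generate it. Then $M_\q[c]$ is a vector space of dimension at most $m$. Otherwise choose $c\in\q$ with $cx_i\ne0$ for all $i$, and let $y\in M_\q[c]$. By Nakayama's lemma one of $x_1,\dots,x_m,y$ is a linear combination of the others. It cannot be $x_i$, for multiplication by $c$ would give $cx_i\in\sum_{j\ne i}S_\q x_j$. Hence $y\in N$. \qed

\bigskip
We want to apply these lemmas to $D_1(S)$. To compute this module, we first solve Kaplansky's problem up to elementary extension.

Let $U$ be a subgroup of a multiplicative abelian group $\Lambda$. If $\Lambda=U\times t_1^{\Z}\times\dots\times t_n^{\Z}$, with the $t_i$ of infinite order, we call the monoid $Ut_1^{\N}\cdots t_n^{\N}$ a \textit{chart} of $\Lambda$. The following is a form of the Perron algorithm used by Zariski \cite{Zar}.

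\begin{lemma}\label{L:chart}
Let $N$ be a commutative monoid in which, of any two elements, one divides the other. Let $M$ be a chart of $\Lambda$ and $\sigma$ a finite subset of $\Lambda$. Then each monoid homomorphism $\chi:M\to N$ extends to a chart which contains $y$ or $y^{-1}$ for each $y\in\sigma$.
\end{lemma}
\emph{Proof.} It suffices to treat one element $y=ut_1^{e_1}\cdots t_n^{e_n}$. Let $e_i$ be the largest exponent and $e_j$ the smallest. There is nothing to do unless $e_j<0<e_i$. If $\chi(t_j)=r\chi(t_i)$, we replace $t_j$ by $t_j/t_i$ and send this element to $r$. This extends $\chi$ to a larger chart and replaces $e_i$ by $e_i+e_j$. If $\chi(t_j)$ divides $\chi(t_i)$, the symmetric operation replaces $e_j$ by $e_i+e_j$. Now $e_j<e_i+e_j<e_i$. So either the difference between the extreme exponents decreases, or it is unchanged and fewer exponents are extreme. Hence the process stops. \qed

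\bigskip
Let $\kappa$ be an infinite cardinal. A ring is \textit{$\kappa$-compact} if a system of at most $\kappa$ polynomial equations over it is solvable as soon as its finite subsystems are. Every ring has a $\kappa$-compact elementary extension, namely any $\kappa^+$-saturated one \cite[\S5.1]{ChKe}.

The next proof adapts the augmented valuations of MacLane \cite{Mac} and Vaqui\'e \cite{Vaq}, which Maex \cite{Mae} has used to compute cotangent complexes of valuation domains. Here the valuation is not given in advance: it is built together with the homomorphism.

\begin{lemma}\label{L:ext}
Let $R$ be a $\kappa$-compact valuation ring and $r\in R$. Let $V$ be a valuation domain with $|V|\le\kappa$, $K$ its field of fractions and $\varphi:V\to R$ a local homomorphism. Then there are a valuation domain $V'$ with $V[X]\subseteq V'\subseteq K(X)$ and a local homomorphism $V'\to R$ which extends $\varphi$ and sends $X$ to $r$.
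\end{lemma}
\emph{Proof.} Let $v$ be the valuation of $K$, $\Delta$ the divisible hull of its value group, and $F=K(X)$. A \textit{pair} $(w,\psi)$ consists of a valuation $w:F^\times\to\Delta$ extending $v$, with $w(X)\ge0$, and of a ring homomorphism
\[\psi:B_w=\{g\in K[X]\mid w(g)\ge0\}\longrightarrow R\]
extending $\varphi$, with $\psi(X)=r$. We write $(w,\psi)\le(w',\psi')$ if $w\le w'$ on $K[X]$ and $\psi'$ extends $\psi$. Given a pair, let $A_w$ be the localization of $B_w$ at $\psi^{-1}(P)$. It is integrally closed in $F$. We put
\[H_w=\{h\in F^\times\mid h^n\in K^\times A_w^\times\ \text{for some}\ n\ge1\}.\]
If $g\in K[X]$ and $w(g)>0$, then a power of $g$ is divisible in $B_w$ by a non-unit of $V$, so $\psi(g)\in P$. Hence $w\ge0$ on $A_w$ and $w=0$ on $A_w^\times$. Since $A_w$ is integrally closed, an element $h$ of $H_w$ lies in $A_w$ if and only if $w(h)\ge0$.

We call the pair \textit{admissible} if $w(H_w)=w(F^\times)$. The Gauss valuation, for which $B_w=V[X]$, gives an admissible pair. Choose a maximal chain $(w_i,\psi_i)$ of admissible pairs. Let $B_i,A_i,H_i$ be the associated objects, $B,A,H$ their unions, and $\psi:A\to R$ the resulting local homomorphism. The chain may have a last member; ``for large $i$'' means from some member on. For $h\in H_i$ the value $w_j(h)$ is the same for all $j\ge i$, and we denote it by $w(h)$. Thus $h\in A$ if and only if $w(h)\ge0$, and $h\in A^\times$ if and only if $w(h)=0$.

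If $H=F^\times$ we take $V'=A$. Otherwise let $f$ be a non-zero polynomial outside $H$, of least degree $d$. Then $d\ge1$, and no positive power of $f$ is in $H$. We put $G=H\times f^{\Z}$ and $Q=G\cap A$. Each polynomial has a unique expansion $\sum h_jf^j$ with $\deg h_j<d$. The non-zero $h_jf^j$ will be called its \textit{terms}; they belong to $G$.

\smallskip
\textit{Step 1: description of $Q$.} We claim that
\begin{equation}\label{E:1}
w_i(h+qf)=\min(w_i(h),w_i(qf))\quad\text{for } h\in H_i\cap K[X],\ q\in K[X].
\end{equation}
If not, then $w_i(h)=w_i(qf)<w_i(h+qf)$. Choose $n\geq1$ and $c,c'\in K^\times$ with $v(c)=nw_i(q)$ and $v(c')=nw_i(f)$. Then $q^n/c$ and $f^n/c'$ are in $B_i$, and $\psi(f^n/c')\in P$ because $f\notin H$. The polynomial $(h^n-(-qf)^n)/cc'$ has positive value. It follows that $\psi(h^n/cc')\in P$. But $h^n/cc'$ is an element of $H_i$ of value $0$, hence a unit of $A$. This proves (\ref{E:1}). By induction on the degree, each expansion satisfies
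\begin{equation}\label{E:2}
w_i\Big(\sum h_jf^j\Big)=\min_j w_i(h_jf^j)\quad\text{for large } i.
\end{equation}

The polynomial $f$ is irreducible by the choice of $d$, and by (\ref{E:1}) it divides no polynomial of $H$. So the $f$-adic valuation is non-negative on $A$, and therefore zero on $A^\times$ and on $H$. By admissibility there is $T_i\in H_if$ with $w_i(T_i)=0$. A power of $T_i$ has the form $ucf^n$ with $u\in A_i^\times$, $c\in K^\times$ and $cf^n\in B_i$. Hence $T_i\in A_i$. Now let $y=hf^j$ with $h\in H$. For large $i$, the element $y/T_i^j$ is in $H_i$ and has value $w_i(y)$. We deduce that
\begin{equation}\label{E:3}
y\in Q\iff j\ge0\ \text{and}\ w_i(y)\ge0\ \text{for large } i,
\end{equation}
and that in this case $y\in(H\cap A)T_i^{\N}$ for large $i$.

\smallskip
\textit{Step 2: multiplicative extension.} Let $\sigma$ be a finite subset of $G$. Choose $T=T_i$ with $\sigma\cap Q\subseteq(H\cap A)T^{\N}$. We have $G=H\times T^{\Z}$. Let $\Lambda$ be the group generated by $U=A^\times$ and the $H$-components of the elements of $\sigma$. Then $\Lambda/U$ embeds in $\Delta$, so it is free of finite rank, and $\Lambda$ has a chart contained in $H\cap A$. We apply lemma~\ref{L:chart} to the inclusion of this chart in $H\cap A$. It gives a chart $M\subseteq H\cap A$ containing the $H$-components of the elements of $\sigma\cap Q$. Then $MT^{\N}$ is a chart of $\Lambda\times T^{\Z}$, and $\sigma\cap Q\subseteq MT^{\N}\subseteq Q$. We apply lemma~\ref{L:chart} again, to $\psi:MT^{\N}\to R$. We get a monoid $M_\sigma\supseteq\sigma\cap Q$, containing $y$ or $y^{-1}$ for each $y\in\sigma$, and a multiplicative map $M_\sigma\to R$ equal to $\psi$ on $\sigma\cap Q$.

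On the set of finite subsets of $G$, take an ultrafilter containing $\{\sigma\mid y\in\sigma\}$ for each $y\in G$. Let $Q'$ be the set of elements which lie in $M_\sigma$ for almost all $\sigma$. It is a monoid, $Q\subseteq Q'$ and $G=Q'\cup Q'^{-1}$. Each finite part of the system
\[x_{yz}=x_yx_z\quad(y,z\in Q'),\qquad x_y=\psi(y)\quad(y\in Q)\]
is solvable in $R$. By $\kappa$-compactness, $\psi|_Q$ extends to a monoid homomorphism $\chi:Q'\to R$. After adjoining to $Q'$ the inverses of the elements sent to units, we may assume that $Q'^\times=\chi^{-1}(R^\times)$. Since $\psi$ is local, $Q'\cap H=A\cap H$.

\smallskip
\textit{Step 3: additive extension.} As $-1\in Q$, the finite sums of elements of $Q'$ form a subring $C$ of $F$. To extend $\chi$ to a ring homomorphism $C\to R$, we must show that $\sum y_k=0$, with $y_k\in Q'$, implies $\sum\chi(y_k)=0$.

If $h\in H$, then $ch\in A$ for some $c\in K^\times$, so $sh\in K[X]$ for some $s\in B\cap A^\times$. Multiplying the relation by a unit of $A$, we may thus assume that $y_k=g_kf^{j_k}$ with $g_k\in H\cap K[X]$. Let $z_{kl}$ be the terms of $g_k$. By (\ref{E:2}) and (\ref{E:3}) the elements $z_{kl}/g_k$ are in $Q$, and their sum over $l$ is $1$. Hence $z_{kl}f^{j_k}\in Q'$ and $\chi(y_k)=\sum_l\chi(z_{kl}f^{j_k})$. So we may assume that $\deg g_k<d$ for all $k$. By the uniqueness of expansions we may also assume that the $j_k$ are all equal. If $w(g_1)$ is the least of the $w(g_k)$, then
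\[\sum\chi(y_k)=\chi(y_1)\,\psi\Big(\sum g_k/g_1\Big)=0,\]
as required. By (\ref{E:2}) and (\ref{E:3}) the terms of an element of $B$ are in $Q$. So $A\subseteq C$, and $\chi:C\to R$ extends $\psi$.

\smallskip
\textit{Step 4: $Q'^\times\subseteq H$.} Suppose that $z=h_*f^e\in Q'^\times$ with $h_*\in H$ and $e>0$. We extend $w$ to a homomorphism $G\to\Delta$ by $w(f)=-w(h_*)/e$. For $y\in G$ we have $y^e\in Hz^{\Z}$. Moreover $y^e\in Q'$ if and only if $y\in Q'$, because $G=Q'\cup Q'^{-1}$. It follows that $Q'=\{y\in G\mid w(y)\ge0\}$. As $T_i\notin H$, we have $\psi(T_i)\in P$. So $w(T_i)>0$, that is, $w(f)>w_i(f)$ for each $i$.

On expansions we put $w'(\sum h_jf^j)=\min_jw(h_jf^j)$, with $w(0)=\infty$. This function extends $v$ and satisfies the ultrametric inequality. Let $h,h'$ be non-zero polynomials of degree less than $d$, and let $hh'=\rho+qf$ be the expansion of their product. For large $i$, formula (\ref{E:2}), together with (\ref{E:1}) applied to $hh'-qf$, gives $w(\rho)=w(hh')\le w_i(qf)$. Hence $w(hh')<w(qf)$. Consequently $w'(gg')\ge w'(g)+w'(g')$ for all non-zero polynomials $g,g'$. If $j,j'$ are the least indices at which $w'(g),w'(g')$ are attained, then the term of $gg'$ of index $j+j'$ has value exactly $w'(g)+w'(g')$. So $w'$ defines a valuation of $F$.

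We have $B_{w'}\subseteq C$. By (\ref{E:2}), $w'$ and the restriction of $\chi$ form a pair strictly greater than each $(w_i,\psi_i)$. In particular $H\subseteq H_{w'}$. Write $h_*^n=cu$ with $c\in K^\times$ and $u\in A^\times$. Then $cf^{en}=z^n/u$ is an element of $B_{w'}$ which $\chi$ sends to a unit. So $f\in H_{w'}$, whence $G\subseteq H_{w'}$ and the new pair is admissible. This contradicts the maximality of the chain.

\smallskip
Finally, let $V'$ be the localization of $C$ at $\chi^{-1}(P)$, and let $g$ be a non-zero polynomial. One of its terms, say $y$, divides the others in $Q'$. The quotients are not in $H$, so $\chi$ sends them into $P$ by step 4. Therefore $g/y\in V'^\times$. Thus $F^\times=GV'^\times$, and $V'$ is a valuation domain because $G=Q'\cup Q'^{-1}$. The required homomorphism is induced by $\chi$. \qed

\begin{proposition}\label{P:elem}
Every valuation ring $R$ has an elementary extension which is a homomorphic image of a valuation domain of characteristic $0$.
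\end{proposition}
\emph{Proof.} Let $R_0=R$ and let $V_0$ be the localization of $\Z$ at the inverse image of $P$. Suppose that a valuation domain $V_n$ and a local homomorphism $\varphi_n:V_n\to R_n$ are given. Choose an infinite $\kappa\ge|V_n|,|R_n|$ and a $\kappa$-compact elementary extension $R_{n+1}$ of $R_n$. It is a valuation ring, and the inclusion is local. We well-order $R_n$ and apply lemma~\ref{L:ext} to its elements in turn, taking unions at limit stages. All the domains met have cardinality at most $\kappa$. We obtain a valuation domain $V_{n+1}\supseteq V_n$ and a local extension $\varphi_{n+1}:V_{n+1}\to R_{n+1}$ of $\varphi_n$ whose image contains $R_n$. Then $\bigcup V_n$ maps onto $\bigcup R_n$, which is an elementary extension of $R$. \qed

\bigskip
In particular, a first-order sentence which holds in all factor rings of valuation domains holds in all valuation rings.

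We shall use two results of Gabber and Ramero \cite[Theorems 6.5.8(ii) and 6.5.20]{GaRa}. Let $W\subseteq W'$ be the valuation domains of an extension of valued fields of characteristic $0$. Then $H_n(\mathbb{L}_{W'/W})=0$ for $n>0$. If moreover the smaller field is algebraically closed, then $\Omega_{W'/W}$ is torsion-free.

\begin{lemma}\label{L:cot}
Let $R$ be a valuation ring, $0\ne a\in P$ and $S=R/Ra$. Then $D_2(S)=0$, the module $D_1(S)$ is locally coherent, and $\nu(D_1(S))\le2$.
\end{lemma}
\emph{Proof.} First let $S=V/\pi V$, where $V$ is a valuation domain of characteristic $0$ and $\pi\ne0$. We write $\Omega_V$ for $\Omega_{V/\Z}$. As $V\cap\mathbb{Q}$ is a localization of $\Z$, we have $\mathbb{L}_{V/\Z}\simeq\Omega_V$. Let $\overline V$ be an extension of $V$ to an algebraic closure of its field of fractions, and let $W=\overline V\cap\overline{\mathbb{Q}}$. Then $W$ is the directed union of its intersections $W_\lambda$ with number fields. Each $\Omega_{W_\lambda}$ is isomorphic to $W_\lambda/d_\lambda W_\lambda$, where $d_\lambda\ne0$ generates the different.

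By the results just quoted and the Jacobi--Zariski sequences, the modules $\overline V\otimes\Omega_V$ and $\overline V\otimes\Omega_{W_\lambda}$ embed in $\Omega_{\overline V}$, and the quotient of $\Omega_{\overline V}$ by $\overline V\otimes\Omega_W$ is torsion-free. So the torsion submodule of $\Omega_{\overline V}$ is a directed union of modules $\overline V/d_\lambda\overline V$. If $N$ is a finitely generated torsion submodule of $\Omega_V$, it follows that $\overline V\otimes N$ is cyclic and finitely presented. So is $N$, because $V\to\overline V$ is local and faithfully flat.

Since $\mathbb{L}_{S/V}\simeq S[1]$ and $S$ has flat dimension $1$ over $V$, the Jacobi--Zariski sequence of $\Z\to V\to S$ gives $D_2(S)=0$ and an exact sequence
\[0\rightarrow\Omega_V[\pi]\rightarrow D_1(S)\rightarrow S.\]
Let $M$ be a finitely generated submodule of $D_1(S)$. Its image in $S$ is cyclic and finitely presented. So $M\cap\Omega_V[\pi]$ is finitely generated, hence cyclic and finitely presented. Thus $M$ is finitely presented and generated by two elements.

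In general, by proposition~\ref{P:elem}, $S$ has an elementary extension $S'$ of the form just treated. We write $S'$ as a filtered colimit of finitely presented $S$-algebras $E$, so that $D_n(S')$ is the colimit of the $D_n(E)$. Each $E$ has an $S$-algebra homomorphism to $S$, because the extension is elementary. Hence $D_n(S)\to D_n(S')$ is injective, and $D_2(S)=0$. Among three elements of $D_1(S)$, one is a linear combination of the other two over $S'$. The same then holds over some $E$, and so over $S$. Hence $\nu(D_1(S))\le2$.

Let $u_1,\dots,u_m\in D_1(S)$, and let $N\subseteq S^m$ and $N'\subseteq S'^m$ be their modules of relations. As $N'$ is finitely generated, for some $E$ there are relations $\rho_1,\dots,\rho_k\in E^m$ between the $u_i$ in $D_1(E)$ whose images generate $N'$. Every $S$-algebra homomorphism $E\to S'$ sends the $\rho_l$ into $N'$. So some homomorphism $\beta:E\to S'$ has the following property: for every homomorphism $\beta':E\to S'$, each $\beta'(\rho_l)$ is a linear combination of $\beta(\rho_1),\dots,\beta(\rho_k)$. This is a first-order condition, with parameters in $S$, on the images under $\beta$ of the generators of $E$. Hence it is satisfied by some $\beta$ with values in $S$. Then the $\beta(\rho_l)$ belong to $N$ and generate $N'$. Each element of $N$ is a linear combination of them over $S'$, and therefore over $S$. So $N$ is finitely generated. \qed

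\bigskip
\emph{Proof of proposition~\ref{P:main}.} In view of the spectral sequence
\[\Ext^p_S(D_q(S),J)\Longrightarrow D^{p+q}(S,J),\]
it suffices to show that the three terms with $p+q=2$ vanish. For $q=2$ this follows from lemma~\ref{L:cot}. If $R$ is maximal, the other two vanish by lemma~\ref{L:IF}(3). Assume that the ideals of $S$ are countably generated. By lemmas~\ref{L:cot} and~\ref{L:count}, $D_1(S)$ is locally coherent and countably generated. So lemma~\ref{L:lift} gives $\Ext^1_S(D_1(S),J)=0$ and $\Ext^2_S(D_0(S),J)=0$. \qed

\bigskip
This vanishing allows us to enlarge $R$ without changing $S$ or $J$.

\begin{lemma}\label{L:thick}
Let $R$ be a valuation ring, $0\ne a\in P$, $S=R/Ra$ and $J=(0:a)$. If $D^2(S,J)=0$, there are a valuation ring $R'$, a surjective homomorphism $R'\to R$ and a preimage $a'$ of $a$ such that:
\begin{enumerate}
\item the kernel is $(0:a')$ and is contained in $R'a'$, so that $R'/R'a'=S$;
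\item the $S$-module $(0:a')$ is isomorphic to $J$.
\end{enumerate}
\end{lemma}
\emph{Proof.} Write $R=\Pi/I$, where $\Pi$ is a polynomial ring over $\Z$. Let $\bar g$ be the class of $g\in\Pi$, and choose $x$ with $\bar x=a$. Let $\delta:L\to I$ be a surjection from a free $\Pi$-module. Let $Z$ be the kernel of the map $L\oplus\Pi\to I+\Pi x$, $(u,g)\mapsto\delta(u)+gx$, and let $Z_0\subseteq Z$ be generated by the Koszul relations. The module $D^2(S,J)$ is the module $T^2$ of Lichtenbaum and Schlessinger (\cite{LiSc}, \cite[Tag 09AM]{Sta}). So its vanishing means that each homomorphism $Z\to J$ which kills $Z_0$ extends to $L\oplus\Pi$.

The map $(u,g)\mapsto-\bar g$ is such a homomorphism. An extension of it kills $\ker\delta$, so it has the form $(u,g)\mapsto\lambda(\delta(u))+\bar gj_0$, with $\lambda:I\to J$ linear and $j_0\in J$. If $\bar g\in J$, then $gx=\delta(u)$ for some $u$, and evaluation at $(u,-g)$ gives $\lambda(gx)=(1+j_0)\bar g$. Since $J\subseteq P$, we may divide $\lambda$ by the unit $1+j_0$. Then
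\[\lambda(gx)=\bar g\quad\text{whenever } \bar g\in J.\]
Let $R'=\Pi/\ker\lambda$, let $a'$ be the class of $x$, and let $J'\subseteq R'$ be the inverse image of $J$. The displayed formula shows that the kernel $I/\ker\lambda$ of $R'\to R$ is isomorphic to $J$, and that it equals both $a'J'$ and $(0:a')$. This proves (1) and (2). The kernel has square zero, so $R'$ is local.

Let $y\in R'\setminus R'a'$. Its image in $R$ divides $a$, so $a'=yc+a'j$ with $c\in R'$ and $j\in J'$. As $1-j$ is a unit, $a'\in R'y$. Thus each ideal of $R'$ is comparable with $R'a'$. Since the modules $R'/R'a'=S$ and $R'a'\simeq R$ are uniserial, $R'$ is a valuation ring. \qed

\bigskip
The last lemma is included for completeness; compare \cite[Corollary 36]{Cou1}.

\begin{lemma}\label{L:spec}
If a valuation ring $R$ has countably many prime ideals, then its ideals are countably generated.
\end{lemma}
\emph{Proof.} Otherwise there is a strictly increasing chain $(Rx_\alpha)_{\alpha<\omega_1}$ of non-zero ideals. For $\alpha<\beta$ let $C_{\alpha\beta}=(Rx_\alpha:x_\beta)$. By lemma~\ref{L:IF}(1) these are non-zero proper principal ideals, and $C_{\alpha\gamma}=C_{\alpha\beta}C_{\beta\gamma}$. The radical of $C_{\alpha\beta}$ is a prime ideal which decreases with $\beta$, so it is eventually constant. Its final value increases with $\alpha$, so it is eventually constant too. Passing to a cofinal subchain, we may assume that all the $C_{\alpha\beta}$ have the same radical.

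Let $C=C_{01}$. There are $n\ge1$ and $\beta<\omega_1$ such that $C_{\alpha,\alpha+1}^n\subseteq C$ for infinitely many $\alpha<\beta$. Since the ideals form a chain, a product of $n$ such ideals $C_{\alpha,\alpha+1}$ lies in $C$. So $C_{0\beta}\subseteq C^k$ for all $k$. But $C^k\subseteq C_{0\beta}$ for some $k$. Hence $C_{0\beta}=CC_{0\beta}$, contrary to Nakayama's lemma. \qed

\bigskip
We can now prove the result announced at the beginning.

\begin{theorem}\label{T:main}
Let $R$ be a valuation ring.
\begin{enumerate}
\item If each ideal of $R$ is countably generated, then $R$ is a homomorphic image of a valuation domain $V$. This applies when $R$ is countable, and when $R$ has countably many prime ideals, in particular when its Krull dimension is finite.
\item If $R$ is maximal, then it is a homomorphic image of a maximal valuation domain $V$.
\end{enumerate}
In both cases $V$ can be chosen so that each of its non-zero prime ideals contains the kernel of $V\to R$. In particular $\dim V\le\dim R+1$.
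\end{theorem}
\emph{Proof.} The assertion about prime ideals in (1) follows from lemma~\ref{L:spec}. We may assume that $R$ is not a domain. Then it contains a non-zero nilpotent element $a$. By proposition~\ref{P:main}, lemma~\ref{L:thick} applies to $(R,a)$. It can be applied indefinitely, because it preserves $S$ and $J$. We obtain surjections of valuation rings
\[\cdots\rightarrow R_2\rightarrow R_1\rightarrow R_0=R\]
and compatible nilpotent elements $a_n\in R_n$, such that the kernel of $R_{n+1}\to R_n$ is $(0:a_{n+1})\simeq J$. By induction on $k$, the ideal $(0:a_{n+k}^k)$ has zero image in $R_n$. Let $V=\varprojlim R_n$ and $t=(a_n)$. The map $V\to R$ is onto.

Let $y=(y_n)$ be a non-zero element of $V$. Choose $m$ and $k$ with $y_m\ne0$ and $a_m^k=0$. For $n\ge m$ we have $y_n\notin R_na_n^k$, whence $a_n^k\in R_ny_n$. Therefore
\begin{equation}\label{E:4}
(0:y_{n+k})\ \text{has zero image in}\ R_n\ \text{for all } n\ge m.
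\end{equation}
So $y$ is not a zero-divisor, and $V$ is a domain. Let $z$ be another non-zero element. Exchanging $y$ and $z$ if necessary, we may assume that $y_n$ divides $z_n$ for infinitely many $n$, hence for all $n$. Write $z_n=y_nc_n$. By (\ref{E:4}) the images of the $c_{n+k}$ in the $R_n$, for $n\ge m$, are compatible. They define $c\in V$ with $z=yc$. Thus $V$ is a valuation domain.

We have $y\notin Vt^k$, so $y$ divides $t^k$. Hence each non-zero prime ideal of $V$ contains $Vt$. This ideal contains the kernel of $V\to R$, since $a\ne0$.

Finally let $R$ be maximal, that is, linearly compact in the discrete topology. This property passes to submodules and extensions, so each $R_n$ is maximal. The kernels of the maps $V\to R_n$ are non-zero and have zero intersection, so each non-zero ideal of $V$ contains one of them. Hence all proper factor rings of $V$ are maximal, and $V$ is complete in the topology defined by its non-zero ideals. Therefore $V$ is maximal. \qed

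\bigskip
A valuation ring is \textit{almost maximal} if its proper factor rings are maximal. Combining theorem~\ref{T:main} with the theorem of \cite{Cou}, we can describe the local rings of bounded module type in terms of domains alone.

\begin{corollary}
A commutative local ring has bounded module type if and only if it is a homomorphic image of an almost maximal valuation domain.
\end{corollary}
\emph{Proof.} By \cite{Cou}, \cite{Gil} and \cite{Laf}, the local rings of bounded module type are the almost maximal valuation rings. This class is closed under non-zero homomorphic images. An almost maximal valuation ring which is not a domain is maximal \cite{Gil}, so theorem~\ref{T:main}(2) applies to it. \qed

\begin{thebibliography}{99}
\bibitem{And} M. Andr\'e, \textit{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.
\bibitem{ChKe} C. C. Chang and H. J. Keisler, \textit{Model theory}, third edition, North-Holland, 1990.
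\bibitem{Cou1} F. Couchot, Injective modules and fp-injective modules over valuation rings, J. Algebra 267 (2003), 359--376.
\bibitem{Cou} F. Couchot, Local rings of bounded module type are almost maximal valuation rings, arXiv:math/0409549.
\bibitem{EkSh} P. C. Eklof and S. Shelah, On a conjecture regarding nonstandard uniserial modules, arXiv:math/9308211.
\bibitem{FuSa} L. Fuchs and L. Salce, \textit{Modules over valuation domains}, Lecture Notes in Pure and Appl. Math. 97, Marcel Dekker, 1985.
\bibitem{FuSh} L. Fuchs and S. Shelah, Kaplansky's problem on valuation rings, Proc. Amer. Math. Soc. 105 (1989), 25--30.
\bibitem{GaRa} O. Gabber and L. Ramero, \textit{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
\bibitem{Gil} D. T. Gill, Almost maximal valuation rings, J. London Math. Soc. (2) 4 (1971), 140--146.
\bibitem{Hun} T. W. Hungerford, On the structure of principal ideal rings, Pacific J. Math. 25 (1968), 543--547.
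\bibitem{Kel} S. Kelly, Non-reduced valuation rings and descent for smooth blowup squares, arXiv:2401.02706.
\bibitem{Laf} J.-P. Lafon, Anneaux locaux commutatifs sur lesquels tout module de type fini est somme directe de modules monog\`enes, J. Algebra 17 (1971).
\bibitem{LiSc} S. Lichtenbaum and M. Schlessinger, The cotangent complex of a morphism, Trans. Amer. Math. Soc. 128 (1967), 41--70.
\bibitem{Mac} S. MacLane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936), 363--395.
\bibitem{Mae} M. Maex, The integral (log) cotangent complex of extensions of valued fields, arXiv:2604.01992.
\bibitem{OhVi} J. Ohm and P. Vicknair, Monoid rings which are valuation rings, Comm. Algebra 11 (1983), 1355--1368.
\bibitem{Oso} B. L. Osofsky, A construction of nonstandard uniserial modules over valuation domains, Bull. Amer. Math. Soc. 25 (1991), 89--97.
\bibitem{Sta} The Stacks Project Authors, \textit{The Stacks project}.
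\bibitem{Vaq} M. Vaqui\'e, Extension d'une valuation, Trans. Amer. Math. Soc. 359 (2007), 3439--3481.
\bibitem{War} R. B. Warfield, Decomposability of finitely presented modules, Proc. Amer. Math. Soc. 25 (1970), 167--172.
\bibitem{Zar} O. Zariski, Local uniformization on algebraic varieties, Ann. of Math. 41 (1940), 852--896.
\end{thebibliography}

\end{document}
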